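\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Main Theorem}
\newtheorem{lem}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vint}[1]{\langle #1\rangle}
\newcommand{\mean}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Fractional diffusion and intracellular noise]{Fractional diffusion in a kinetic model with biochemical pathway: a disproof and a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Run-and-tumble models with a noisy internal variable have been proposed to explain how bacteria of bounded speed can spread by L\'evy flights. The main theorem of Perthame, Sun and Tang (2018) asserts a fractional diffusion limit for such a model. We set out to simplify its proof and found that the statement is false. One test function shows that, under its hypotheses, the solutions converge weakly to zero, so that the initial condition of the limit problem is lost. The original argument omits a boundary term at infinity in the internal variable, and no other admissible time scale repairs the result. Fractional diffusion does occur when the noise grows more slowly at infinity, with a different order and a different time scale. We give a short proof of this corrected theorem, with strong convergence and an explicit coefficient.
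\end{abstract}

\bigskip
\noindent{\makebox[1in]\hrulefill}\newline
2020 \textit{Mathematics Subject Classification.} 35B25; 35R11; 82C40; 92C17
\newline\textit{Keywords and phrases.} Kinetic equations; run and tumble; intracellular noise; fractional Laplacian; test function method.

\section*{Introduction}

A bacterium such as \textit{E.~coli} alternates straight runs with tumbles, at a rate set by the state of its signalling pathway. Kinetic descriptions therefore add an internal variable to the position and the velocity \cite{EO,SWOT}. Fluctuations in the pathway can give the run times a heavy tail \cite{KEVSC,TG}. One may then ask whether a population can spread by fractional diffusion although every cell has bounded speed.

Perthame, Sun and Tang \cite{PST} studied this question for the problem
\begin{equation}\label{eq:kinetic}
\begin{gathered}
\Eps^{1+\mu}\del_t q_\Eps+\Eps\, v\cdot\nabla_x q_\Eps
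-\Eps^s\del_y\Big(D(y)Q_0(y)\,\del_y\frac{q_\Eps}{Q_0}\Big)
=\Lambda(y)\big(\vint{q_\Eps}-q_\Eps\big),\\
q_\Eps(0,x,v,y)=\rho^0(x)Q_0(y).
\end{gathered}
\end{equation}
Here $x\in\R^d$, the velocity $v$ lies on the sphere $\VV$ of radius $V_0$, and $\vint{\cdot}$ is the average for the normalized surface measure $\mathrm{d}v$. The internal variable $y\in\R$ has equilibrium $Q_0\sim|y|^{-\sigma}$ and diffusion coefficient $D\sim|y|^{n+1}$. The tumbling rate $\Lambda$ decays like $|y|^{-\beta}$ as $y\to-\infty$. For the parameters listed in \eqref{range:PST} below, which include $n>\sigma$, the main theorem of \cite{PST} asserts that $q_\Eps/Q_0$ converges in $L^\infty$ weak-$*$ to a function $\rho\in L^\infty(\R^+;L^1\cap L^\infty(\R^d))$ that solves, for some $\nu>0$,
\begin{equation}\label{eq:claim}
\del_t\rho+\nu(-\Delta)^{\frac{1+\mu}{2}}\rho=0,\qquad \rho(0,\cdot)=\rho^0 .
\end{equation}
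(We quote statements and equation numbers from the arXiv version of \cite{PST}.)

Our aim was a simpler proof of that theorem. \textbf{We cannot give one, because the theorem is false for every $\rho^0\neq0$.} We prove three results in its place.
\begin{enumerate}
\item Under the hypotheses of \cite{PST}, the limit is $\rho=0$. This holds for every family of solutions that obeys the a priori bounds of \cite{PST}, whatever condition is imposed at $y=\pm\infty$.
\item As long as $n>\sigma$, no choice of $\mu>0$ and $0<s<1+\mu$ gives fractional diffusion for the mass-conserving solution.
\item For $n<\sigma$ there is an open range of parameters in which the limit is a fractional diffusion. Its order is $2(\sigma-n)/(\beta+1-n)$.
\end{enumerate}

The error in \cite{PST} lies in an integration by parts against a weight $\chi_0(y)$, and we display the missing term in Section~\ref{sec:missing}. A heuristic comparison of times also signals the difficulty. In the unscaled time, a run of macroscopic length lasts $\Eps^{-1}$ and requires $|y|\sim\Eps^{-1/\beta}$. The noise removes the cell from this region in a time $\Eps^{-s+(n-1)/\beta}$, which is much shorter under \eqref{range:PST}. In the corrected theorem, a long jump consists of many runs made during one excursion of $y$ towards $-\infty$.

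Fractional limits of kinetic equations were obtained in \cite{JKO,MMM,Mellet}. The work closest to ours is \cite{PST} itself, with its sequel \cite{STX}, which uses the same weight for a bounded internal variable. We know of no earlier correction. From \cite{PST} we take the relative entropy bounds and the idea of controlling oscillations in $y$ by $\int(DQ_0)^{-1}$; both are proved again below. Test functions with a corrector are classical in diffusion approximation \cite{BLP}, and Mellet \cite{Mellet} adapted the test function method to fractional limits. The test function in our third result is an explicit approximate version of the eigenmodes used in \cite{LP,BM}. Its profile is the one that represents the fractional Laplacian as a Dirichlet-to-Neumann map \cite{MO,CS,StT}. Half of our order is the stable index that the theory of additive functionals of one-dimensional diffusions \cite{FT,Bet} assigns to the time integral of $1/\Lambda$. None of these limit theorems is used in the proofs.

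Section~\ref{sec:assum} contains the hypotheses and the three statements. The estimates are collected in Section~\ref{sec:estimates}, and the limits are taken in Section~\ref{sec:asymptotics}. The disproof needs only Lemmas~\ref{lem:poincare} and~\ref{lem:weak} and the computation in Section~\ref{sec:zero}.

\section{Assumptions and main results}\label{sec:assum}

\noindent{\bf Assumptions on the coefficients.}
The functions $Q_0>0$, $D>0$ and $\Lambda\ge0$ are smooth, $\Lambda$ is bounded, and $\int_\R Q_0\dd y=1$. For some $M_0>1$, $\sigma>1$ and $n,\beta,A_1,c^\pm>0$,
\begin{equation}\label{coeff}
Q_0=c^\pm|y|^{-\sigma}\ \ (\pm y\ge M_0),\qquad
D=A_1|y|^{n+1}\ \ (|y|\ge M_0),\qquad
\Lambda=|y|^{-\beta}\ \ (y\le-M_0).
\end{equation}
In Theorem~\ref{thm:frac} we also need $\Lambda$ to have a positive lower bound on $[-M_0,\infty)$, a property used in \cite[Section~3.4]{PST} as well. The decay of $\Lambda'$ required in \cite{PST}, with its exponent $\gamma$, plays no role here.

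\medskip
\noindent{\bf Assumptions on the initial data.}
For some constant $B$,
\begin{equation}\label{ID}
0\le\rho^0\le B,\qquad \int_{\R^d}\rho^0\dd x\le B,\qquad \int_{\R^d}(\rho^0)^2\dd x\le B .
\end{equation}

\medskip
\noindent{\bf Solutions.}
Throughout, $0<\Eps\le1$ and $u_\Eps=q_\Eps/Q_0$. We equip $\VV\times\R$ with the probability measure $\mathrm{d}m=Q_0(y)\dd v\dd y$, and we write $\|\cdot\|$ for the norm of $H=L^2(\mathrm{d}m)$. Set
\[
\mean f=\int f\dd m,\qquad
\cE(f)=\int D|\del_yf|^2\dd m,\qquad
\cT(f)=\int\Lambda|f-\vint f|^2\dd m,\qquad
\cD_\Eps=\Eps^s\cE+\cT ,
\]
and let $W$ be the Hilbert space of $f\in H$ with $\cE(f)<\infty$. The weak form of \eqref{eq:kinetic} is
\begin{multline}\label{weak}
\iiint\Big[-u_\Eps\big(\Eps^{1+\mu}\del_t\Phi+\Eps\,v\cdot\nabla_x\Phi\big)
+\Eps^sD\,\del_yu_\Eps\,\del_y\Phi+\Lambda\big(u_\Eps-\vint{u_\Eps}\big)\Phi\Big]\dd m\dd x\dd t\\
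=\Eps^{1+\mu}\iint\rho^0\,\Phi|_{t=0}\dd m\dd x .
\end{multline}
The a priori bounds (2.1)--(2.2) of \cite{PST}, on which the proof there rests, include
\begin{equation}\label{bounds}
\begin{gathered}
0\le u_\Eps\le B,\qquad \sup_{t\ge0}\iint u_\Eps\dd m\dd x\le B,\\
\iint\cE(u_\Eps)\dd x\dd t\le B\Eps^{1+\mu-s},\qquad
\iint\cT(u_\Eps)\dd x\dd t\le B\Eps^{1+\mu}.
\end{gathered}
\end{equation}

No condition at $y=\pm\infty$ is stated in \cite{PST}, so we distinguish two notions. A \emph{distributional solution} satisfies \eqref{weak} for smooth compactly supported $\Phi$. A \emph{zero-flux solution} belongs to $L^2((0,T)\times\R^d;W)$ for all $T$ and satisfies \eqref{weak} for all $\Phi=\varphi(t,x)\phi(v,y)$ with $\varphi\in C_c^\infty([0,\infty)\times\R^d)$ and $\phi\in W$. The choice $\phi=1$ shows that it conserves mass locally. Lemma~\ref{lem:exist} shows that it exists, is unique and satisfies \eqref{bounds}.

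\medskip
\noindent{\bf Parameter range.}
Apart from the condition on $\gamma$, the range of \cite{PST} is
\begin{equation}\label{range:PST}
n>\sigma>1,\qquad s>1,\qquad \beta>n-1,\qquad
\beta+n-1>s\beta>\beta+\sigma-1,\qquad \mu=\frac{n-1}{\beta}.
\end{equation}
An example is $(n,\sigma,\beta,s)=(3,2,4,\frac43)$. The corrected range is
\begin{equation}\label{range:new}
1<n<\sigma<\beta+1,\qquad 1+\frac{n-1}{\beta}<s<2,\qquad 1+\mu=s+(2-s)a,
\end{equation}
where
\[
\ell=\beta+1-n>0,\qquad a=\frac{\sigma-n}{\ell}\in(0,1).
\]
In both ranges we have $0<\mu<1$ and $1<s<1+\mu$.

\begin{thm}\label{thm:zero}
Assume \eqref{range:PST}, and let $(u_\Eps)$ be any family of distributional solutions satisfying \eqref{bounds}. Then $u_\Eps\to0$ in $L^\infty$ weak-$*$ as $\Eps\to0$.
\end{thm}

The function $\rho=0$ lies in the class announced in \cite{PST} and solves the differential equation in \eqref{eq:claim} for $t>0$. Theorem~\ref{thm:zero} thus proves every part of the original statement except the initial condition. It disproves that condition whenever $\rho^0\ne0$, because the solution of \eqref{eq:claim} has the nonzero Fourier transform $e^{-\nu t|\xi|^{1+\mu}}\widehat{\rho^0}(\xi)$.

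The next result shows that changing the time scale does not help.

\begin{thm}\label{thm:heat}
Assume $n>\sigma$, $\mu>0$ and $0<s<1+\mu$, and let $u_\Eps$ be the zero-flux solution. Every weak-$*$ limit point of $u_\Eps$ as $\Eps\to0$ is either $0$ or $e^{\kappa t\Delta}\rho^0$ for some $\kappa\ge0$.
\end{thm}

It is therefore the inequality $n>\sigma$ that has to be given up.

\begin{thm}\label{thm:frac}
Assume \eqref{range:new} and $\inf_{y\ge-M_0}\Lambda>0$, and let $u_\Eps$ be the zero-flux solution. As $\Eps\to0$, $u_\Eps$ converges in $L^\infty$ weak-$*$, and strongly in $L^2((0,T)\times\R^d;H)$ for every $T$, to the solution $\rho\in L^\infty(\R^+;L^1\cap L^\infty(\R^d))$ of
\begin{equation}\label{eq:frac}
\del_t\rho+\nu(-\Delta)^a\rho=0,\qquad\rho(0,\cdot)=\rho^0,\qquad
\nu=c^-A_1\ell\,\frac{\Gamma(1-a)}{\Gamma(a)}\Big(\frac{V_0^2}{d\,A_1\ell^2}\Big)^{a}.
\end{equation}
\end{thm}

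Every order $2a\in(0,2)$ is attained for suitable parameters.

\section{Estimates and a priori bounds}\label{sec:estimates}

\subsection{Relative entropy estimates}

We write $\widehat u(\xi)=\int e^{-ix\cdot\xi}u\dd x$. For fixed $\xi$, the Fourier transform of \eqref{weak} involves the bilinear form
\[
\cB_\Eps(f,\phi)=\int\Big[i\Eps(\xi\cdot v)f\phi+\Eps^sD\,\del_yf\,\del_y\phi+\Lambda(f-\vint f)\phi\Big]\dd m,\qquad f,\phi\in W.
\]

\begin{lem}\label{lem:exist}
There is a unique zero-flux solution, and it satisfies \eqref{bounds}. It is given by $\widehat u_\Eps=\widehat{\rho^0}(\xi)f_\Eps$, where, for each $\xi$,
\begin{gather}
\Eps^{1+\mu}\frac{\mathrm d}{\mathrm dt}\mean{f_\Eps\phi}+\cB_\Eps(f_\Eps,\phi)=0\quad\text{for all }\phi\in W,\qquad f_\Eps(0)=1,\label{mode}\\
\|f_\Eps(t)\|^2+\frac{2}{\Eps^{1+\mu}}\int_0^t\cD_\Eps(f_\Eps)\dd t'=1 .\label{energy}
\end{gather}
\end{lem}

\begin{proof}
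The form $\cB_\Eps$ is continuous on $W$, and $\operatorname{Re}\cB_\Eps(f,\overline f)=\cD_\Eps(f)$. It is thus coercive once $\|f\|^2$ is added. For such a form, the theorem of J.-L.~Lions \cite[Chapter~XVIII]{DL} gives a unique solution of \eqref{mode} in $L^2_{\rm loc}([0,\infty);W)$, which is continuous with values in $H$ and satisfies the energy identity \eqref{energy}. Plancherel's theorem then gives existence and uniqueness of $u_\Eps$, and the second line of \eqref{bounds}.

The closed symmetric form $\cD_\Eps$ does not increase under $f\mapsto\min(f_+,1)$. By the Beurling--Deny criterion \cite[Theorem~1.4.1]{FOT}, its semigroup preserves the inequalities $0\le f\le B$. It also preserves $\mean f$, because $\cD_\Eps(1)=0$. Free transport preserves the same inequalities and the total mass. For fixed $\xi$, transport is a bounded skew-adjoint perturbation, so Trotter's formula $e^{t(A+K)}=\lim_N(e^{tA/N}e^{tK/N})^N$ holds strongly \cite{Trotter}. By dominated convergence in $\xi$, $u_\Eps(t)$ is an $L^2$ limit of compositions of the two evolutions. The first line of \eqref{bounds} follows, by Fatou's lemma for the mass.
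\end{proof}

\subsection{A priori bounds}

Define
\[
G(y)=\Big|\int_{-M_0}^y\frac{\mathrm dy'}{D(y')Q_0(y')}\Big| .
\]
If $n>\sigma$, then $G$ is bounded. If $1<n<\sigma$, then $G\le C(1+|y|)^{\sigma-n}$. In both cases $\int GQ_0\dd y<\infty$.

\begin{lem}\label{lem:poincare}
Let $n>1$ and $n\ne\sigma$. For all $f\in W$ and $y\in\R$,
\begin{equation}\label{poincare}
\int_\VV|f(v,y)-\mean f|^2\dd v\le C\big(1+G(y)\big)\big(\cE(f)+\cT(f)\big).
\end{equation}
In particular, $\|f-\mean f\|^2\le C(\cE(f)+\cT(f))$.
\end{lem}

\begin{proof}
Put $f_0(v)=f(v,-M_0)$. The Cauchy--Schwarz inequality gives
\[
\int_\VV|f(v,y)-f_0(v)|^2\dd v\le G(y)\,\cE(f),
\qquad\text{hence}\qquad
|\vint{f_0}-\mean f|^2\le\|f-f_0\|^2\le C\cE(f).
\]
Moreover $\mean\Lambda>0$ and
\[
\mean\Lambda\int_\VV|f_0-\vint{f_0}|^2\dd v=\cT(f_0)\le2\cT(f)+2\|\Lambda\|_\infty\|f-f_0\|^2 .
\]
The triangle inequality yields \eqref{poincare}. The last claim follows by integration against $Q_0$.
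\end{proof}

When $n>\sigma$ the bound is uniform in $y$. The weak limit can then be read at any value of $y$, even one that moves with $\Eps$.

\begin{lem}\label{lem:weak}
Let $n>\sigma$ and $0<s<1+\mu$, and assume \eqref{bounds}. Every sequence $\Eps\to0$ has a subsequence along which $u_\Eps$ and $\mean{u_\Eps}$ converge in $L^\infty$ weak-$*$ to a function $\rho(t,x)\in L^\infty(\R^+;L^1\cap L^\infty(\R^d))$. Along it, for any functions $g_\Eps(y)\ge0$ with $\mean{g_\Eps}=1$,
\begin{equation}\label{moving}
\int_\R u_\Eps\,g_\Eps\,Q_0\dd y\to\rho\qquad\text{in }L^\infty(\R^+\times\R^d\times\VV)\text{ weak-}* .
\end{equation}
\end{lem}

\begin{proof}
The functions $\mean{u_\Eps}$ are bounded in $L^\infty(\R^+;L^1\cap L^\infty)$, so a subsequence has a weak-$*$ limit $\rho$ in that space. Since $G$ is bounded, \eqref{poincare} and \eqref{bounds} give
\[
\iiint|u_\Eps-\mean{u_\Eps}|^2g_\Eps\dd m\dd x\dd t\le C\Eps^{1+\mu-s}\to0 .
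\]
By Jensen's inequality, the left side of \eqref{moving} differs from $\mean{u_\Eps}$ by a bounded function that tends to $0$ in $L^2$. This proves \eqref{moving}. The same estimate with $g_\Eps=1$ gives the convergence of $u_\Eps$.
\end{proof}

\subsection{Useful calculations}

The following two functions are needed only for Theorem~\ref{thm:frac}.

\begin{lem}\label{lem:profile}
For $0<a<1$ and $z\ge0$, let
\[
\Psi(z)=\frac1{\Gamma(a)}\int_0^\infty e^{-\tau-z/\tau}\tau^{a-1}\dd\tau,\qquad
F(z)=\frac1{\Gamma(a)}\int_0^\infty e^{-\tau-z/\tau}\tau^{-a}\dd\tau .
\]
These functions are positive and continuous, with $\Psi(0)=1$ and $F(0)=\Gamma(1-a)/\Gamma(a)$. For $z>0$,
\[
\Psi'=-z^{a-1}F,\qquad F'=-z^{-a}\Psi,\qquad \Psi+(1+z^a)F\le Ce^{-\sqrt z}.
\]
\end{lem}

\begin{proof}
For the derivatives, differentiate under the integral and substitute $\tau\mapsto z/\tau$. The bound follows from $\tau+z/\tau\ge\tau/2+\sqrt{2z}$.
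\end{proof}

\section{Asymptotics}\label{sec:asymptotics}

\subsection{The proof of Theorem~\ref{thm:zero}}\label{sec:zero}

Take a subsequence and a limit $\rho$ as in Lemma~\ref{lem:weak}. Fix a nonzero function $\eta\ge0$ in $C_c^\infty(-2,-1)$, and set
\[
Y=\Eps^{-1/\beta},\qquad g_\Eps(y)=\frac{\eta(y/Y)}{\mean{\eta(\cdot/Y)}} .
\]
For $Y>M_0$ the denominator is a constant multiple of $Y^{1-\sigma}$, and \eqref{coeff} gives
\[
\mean{D\,(g_\Eps')^2}\le CY^{n+\sigma-2},\qquad \mean{\Lambda\,g_\Eps^2}\le CY^{\sigma-1-\beta}.
\]
Let $\varphi\in C_c^\infty((0,\infty)\times\R^d)$ and $1\le j\le d$. The test function $\Phi=\Eps^{-1}\varphi\,v_j\,g_\Eps$ has compact support, and \eqref{weak} becomes
\begin{equation}\label{moment}
\iiint u_\Eps g_\Eps\,v_j\big(v\cdot\nabla_x\varphi+\Eps^\mu\del_t\varphi\big)\dd m\dd x\dd t=R_1+R_2,
\end{equation}
where
\[
R_1=\Eps^{s-1}\iiint D\,\del_yu_\Eps\,g_\Eps'\,v_j\varphi\dd m\dd x\dd t,\qquad
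R_2=\Eps^{-1}\iiint\Lambda(u_\Eps-\vint{u_\Eps})\,g_\Eps v_j\varphi\dd m\dd x\dd t .
\]
By the Cauchy--Schwarz inequality, \eqref{bounds} and $\mu=(n-1)/\beta$,
\begin{align*}
R_1^2&\le C\Eps^{2s-2}\,\Eps^{1+\mu-s}\,Y^{n+\sigma-2}=C\Eps^{(s\beta-\beta-\sigma+1)/\beta},\\
R_2^2&\le C\Eps^{-2}\,\Eps^{1+\mu}\,Y^{\sigma-1-\beta}=C\Eps^{(n-\sigma)/\beta}.
\end{align*}
Both exponents are positive by \eqref{range:PST}. By \eqref{moving}, the left side of \eqref{moment} tends to
\[
\frac{V_0^2}{d}\iint\rho\,\del_{x_j}\varphi\dd x\dd t .
\]
Hence $\nabla_x\rho=0$. Since $\rho(t,\cdot)$ is integrable, $\rho=0$. The limit does not depend on the subsequence, so the whole family converges. \qed

\subsection{The missing boundary term}\label{sec:missing}

This subsection locates the error in \cite{PST} and is not used in the proofs. The argument there starts from the weight
\[
\chi_0(y)=\int_{-\infty}^y\frac{\mathrm dy'}{D(y')Q_0(y')},
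\]
which belongs to $W$ when $n>\sigma$. It solves $(DQ_0\chi_0')'=0$, but its flux $DQ_0\chi_0'=1$ does not vanish at infinity. For the zero-flux solution, the choice $\phi=\chi_0$ in \eqref{weak} gives
\[
\del_t\mean{u_\Eps\chi_0}+\Eps^{-\mu}\operatorname{div}_x\mean{v\,u_\Eps\chi_0}
=-\Eps^{s-1-\mu}\Big[\vint{u_\Eps}\Big]_{y=-\infty}^{y=+\infty}.
\]
Equation (3.3) of \cite{PST} is this identity with zero on the right. The bracket is $O(\Eps^{(1+\mu-s)/2})$ in $L^2(\R^+\times\R^d)$ by \eqref{bounds}. This controls the right side only by $\Eps^{-(1+\mu-s)/2}$, which diverges.

\subsection{The proof of Theorem~\ref{thm:heat}}

Let $W_0$ consist of the real functions in $W$ that depend only on $y$. Lemma~\ref{lem:poincare}, applied to $f=v_1g$, gives $\|g\|^2\le C(\cE(g)+\mean{\Lambda g^2})$ on $W_0$. By the Lax--Milgram theorem there is $w_\Eps\in W_0$ such that
\begin{equation}\label{cell}
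\mean{\Eps^sD\,w_\Eps'g'+\Lambda w_\Eps g}=\mean g\qquad\text{for all }g\in W_0 .
\end{equation}
Taking for $g$ the negative part of $w_\Eps$ shows that $w_\Eps\ge0$, and taking $g=1$ shows that $w_\Eps\neq0$. Put
\[
g_\Eps=\frac{w_\Eps}{\mean{w_\Eps}},\qquad \kappa_\Eps=\Eps^{1-\mu}\mean{w_\Eps}.
\]

Let $\varphi\in C_c^\infty([0,\infty)\times\R^d)$ and use $\Phi=\varphi+\Eps\,w_\Eps\,v\cdot\nabla_x\varphi$ in \eqref{weak}. By $\vint v=0$ and \eqref{cell} with $g=u_\Eps(t,x,v,\cdot)$, the diffusion and tumbling terms add up to $\Eps\iiint u_\Eps\,v\cdot\nabla_x\varphi\dd m\dd x\dd t$. This cancels the transport term of $\varphi$, and what remains is
\[
\iint\mean{u_\Eps}\,\del_t\varphi\dd x\dd t+\int\rho^0\varphi|_{t=0}\dd x
+\kappa_\Eps\iiint u_\Eps g_\Eps\big[(v\cdot\nabla_x)^2\varphi+\Eps^\mu v\cdot\nabla_x\del_t\varphi\big]\dd m\dd x\dd t=0 .
\]
Pass to a subsequence as in Lemma~\ref{lem:weak}, along which $\kappa_\Eps$ also has a limit in $[0,\infty]$. By \eqref{moving}, the triple integral tends to $\frac{V_0^2}{d}\iint\rho\,\Delta\varphi\dd x\dd t$.

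If the limit of $\kappa_\Eps$ is finite, then $\rho\in L^\infty(\R^+;L^2)$ solves the heat equation with datum $\rho^0$ and diffusivity $\kappa=\frac{V_0^2}{d}\lim\kappa_\Eps$, so that $\rho=e^{\kappa t\Delta}\rho^0$. If it is infinite, division by $\kappa_\Eps$ gives $\Delta\rho=0$, and so $\rho=0$. \qed

\subsection{An approximate solution of the dual problem}

From now on we work under the hypotheses of Theorem~\ref{thm:frac}. Fix $\xi\ne0$. Constants may depend on $\xi$, but not on $\Eps$. Set
\[
k=\xi\cdot v,\qquad \omega=\vint{k^2}=\frac{V_0^2|\xi|^2}{d},\qquad
\lambda=\nu|\xi|^{2a},\qquad \theta=\Eps^{1+\mu},\qquad Y=\Eps^{-(2-s)/\ell}.
\]
By \eqref{range:new}, $Y\to\infty$ and
\begin{equation}\label{scales}
\theta=\Eps^sY^{n-\sigma}=\Eps^2Y^{\beta+1-\sigma},\qquad
\Eps Y^\beta=\Eps^{(s\beta-\beta-n+1)/\ell}\to0 .
\end{equation}
In particular, $\Eps^2\ll\theta\ll\Eps^s$. With $\Psi$ from Lemma~\ref{lem:profile}, define
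\[
r=\max(-y,M_0),\qquad z=\frac{\omega}{A_1\ell^2}\Big(\frac rY\Big)^{\ell},\qquad
\psi=\Psi(z),\qquad h=r^\beta\psi,\qquad \phi_\Eps=\psi-i\Eps kh .
\]

The functions $\psi$ and $h$ are constant on $[-M_0,\infty)$. For $y<-M_0$ we have $\Lambda h=\psi$ and $\mathrm dz/\mathrm dy=-\ell z/r$, and $r^{n-\sigma}z^a$ is constant. Lemma~\ref{lem:profile} therefore gives $\psi'=\ell z^aF(z)/r$ and
\begin{equation}\label{ode}
\Eps^sDQ_0\psi'=\theta\lambda\,\frac{F(z)}{F(0)},\qquad
\big(\Eps^sDQ_0\psi'\big)'=\Eps^2\omega\,Q_0h\qquad(y<-M_0).
\end{equation}
The same lemma gives
\begin{equation}\label{decay}
h+r|h'|\le Cr^\beta e^{-\sqrt z},\qquad
\int_{-\infty}^{-M_0}r^{p-1}e^{-2\sqrt z}\dd y\le C_pY^p\quad(p>0).
\end{equation}
Thus $\phi_\Eps\in W$. Moreover $|\Eps kh|\le C\Eps Y^\beta\to0$, while $0<\psi\le1$ and $\psi\to1$ pointwise. Hence
\begin{equation}\label{phi}
\|\phi_\Eps-1\|\to0 .
\end{equation}

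\begin{lem}\label{lem:dual}
There are numbers $\delta_\Eps\to0$ such that, for all $f\in W$,
\[
\big|\theta^{-1}\cB_\Eps(f,\phi_\Eps)-\lambda\mean f\big|
\le\delta_\Eps\Big(\|f\|+\big(\cD_\Eps(f)/\theta\big)^{1/2}\Big).
\]
\end{lem}

\begin{proof}
Using $\vint k=0$ and $\vint{k^2}=\omega$, we expand $\cB_\Eps(f,\phi_\Eps)=I_1+I_2+I_3$, with
\begin{align*}
I_1&=\int_\R\big[\Eps^sD\,\del_y\vint f\,\psi'+\Eps^2\omega\vint fh\big]Q_0\dd y,\\
I_2&=\int(f-\vint f)\big[i\Eps k(\psi-\Lambda h)+\Eps^2k^2h\big]\dd m,\\
I_3&=-i\Eps^{1+s}\int Dk\,\del_yf\,h'\dd m .
\end{align*}

\smallskip\noindent\emph{The term $I_1$.}
The region $y>-M_0$ contributes at most $C\Eps^2\|f\|=o(\theta)\|f\|$. For $y<-M_0$, \eqref{ode} shows that the integrand is the derivative of $\theta\lambda\vint fF(z)/F(0)$. This product vanishes at $-\infty$, since $\vint f$ grows at most polynomially by \eqref{poincare}. The contribution of this region is therefore
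\[
\theta\lambda\,\frac{F(z|_{y=-M_0})}{F(0)}\,\vint f(-M_0).
\]
The quotient tends to $1$. By \eqref{poincare} and \eqref{scales},
\[
|\vint f(-M_0)-\mean f|^2\le C\Eps^{-s}\cD_\Eps(f)=CY^{n-\sigma}\,\cD_\Eps(f)/\theta .
\]
Since $Y^{n-\sigma}\to0$, the difference $I_1/\theta-\lambda\mean f$ obeys the bound of the lemma.

\smallskip\noindent\emph{The terms $I_2$ and $I_3$.}
For $y>-M_0$, the bracket in $I_2$ is $O(\Eps)$, $\Lambda$ is bounded below, and $h'=0$. For $y<-M_0$, the bracket equals $\Eps^2k^2h$. The Cauchy--Schwarz inequality, \eqref{decay} and \eqref{scales} give
\begin{align*}
|I_2|^2&\le C\,\cT(f)\big(\Eps^2+\Eps^4Y^{3\beta+1-\sigma}\big)
=C\,\cT(f)\,\theta\big(\Eps^2/\theta+(\Eps Y^\beta)^2\big),\\
|I_3|^2&\le C\,\Eps^s\cE(f)\,\Eps^{2+s}Y^{2\beta+n-\sigma}
=C\,\Eps^s\cE(f)\,\theta\,(\Eps Y^\beta)^2 .
\end{align*}
The exponents $3\beta+1-\sigma$ and $2\beta+n-\sigma$ are positive, as \eqref{decay} requires, because $\sigma<\beta+1$ and $n>1$. Both right sides are $o(\theta)\,\cD_\Eps(f)$, which completes the proof.
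\end{proof}

\subsection{The proof of Theorem~\ref{thm:frac}}

Let $X_\Eps(t)=\mean{f_\Eps(t)\phi_\Eps}$, with $f_\Eps$ from Lemma~\ref{lem:exist}. By \eqref{energy},
\[
\|f_\Eps(t)\|\le1,\qquad \int_0^\infty\cD_\Eps(f_\Eps)\dd t\le\theta .
\]
Hence \eqref{phi} shows that $X_\Eps(0)\to1$ and that $X_\Eps-\mean{f_\Eps}\to0$ uniformly in $t$. Equation \eqref{mode} and Lemma~\ref{lem:dual} then give
\[
X_\Eps'+\lambda X_\Eps\to0\qquad\text{in }L^2(0,T).
\]
By Duhamel's formula, $X_\Eps$, and with it $\mean{f_\Eps}$, converges to $e^{-\lambda t}$ uniformly on $[0,T]$. Lemma~\ref{lem:poincare} also gives
\[
\int_0^\infty\|f_\Eps-\mean{f_\Eps}\|^2\dd t\le C\Eps^{-s}\theta\to0 .
\]
Thus $f_\Eps\to e^{-\nu t|\xi|^{2a}}$ in $L^2(0,T;H)$ for every $\xi\ne0$.

Since $\|f_\Eps\|\le1$ and $\widehat{\rho^0}\in L^2$, dominated convergence in $\xi$ and Plancherel's theorem show that $u_\Eps\to\rho$ in $L^2((0,T)\times\R^d;H)$, where $\widehat\rho=e^{-\nu t|\xi|^{2a}}\widehat{\rho^0}$. This is the solution of \eqref{eq:frac}. The first line of \eqref{bounds} gives the weak-$*$ convergence and $\rho\in L^\infty(\R^+;L^1\cap L^\infty)$. \qed

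\section{Conclusion}

The fractional limit stated in \cite{PST} does not hold. In its parameter range the density tends weakly to zero, and for $n>\sigma$ no admissible time scale gives anything other than zero, a stationary density or ordinary diffusion. The modelling idea of \cite{PST} nevertheless survives: intracellular noise can produce fractional diffusion for cells of bounded speed. This happens in the range \eqref{range:new}, and the order then depends on the equilibrium, the noise and the tumbling rate together.

We have not treated the borderline case $n=\sigma$, nor the case $n<\sigma$ with $s\beta\le\beta+n-1$, where the estimates of $I_2$ and $I_3$ no longer suffice. The limit theorem of \cite{STX} also assumes that $1/(DQ_0)$ is integrable and starts from the same weighted conservation law. We have not analysed that model, but the boundary term of Section~\ref{sec:missing} should be examined there too.

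\end{document}
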